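\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\im}{Im}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\begin{document}

\title{\bf When nonlocal recursion operators produce local symmetries:
an exact criterion and a sharp finite test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a hereditary recursion operator in (1+1) dimensions to generate an infinite hierarchy of local commuting symmetries from a given seed. The operator may be any rational matrix operator whose domain is closed under the commutator. Weak nonlocality, normality, scaling, parity and Hamiltonian structures are not assumed. The condition involves only linear ordinary differential equations along one arbitrarily chosen function.

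We deduce a finite test. Let the seed be a nondegenerate $s$-component system of order $q$, and fix the integration constants at a stationary solution. If the first $sq+1$ iterates are local, then all iterates are local. The number $sq+1$ cannot be lowered.

We also show that Sergyeyev's theorem, according to which one local iterate suffices for a normal operator, is false as stated, and we prove a corrected version without normality. Finally, we determine when the powers of a weakly nonlocal operator of the above class are weakly nonlocal.
\end{abstract}

\section*{Introduction}

An integrable hierarchy in (1+1) dimensions is usually presented as a sequence $Q,\R(Q),\R^2(Q),\dots$, where $\R$ is a hereditary recursion operator and $L_Q(\R)=0$, see \cite{olv,dor,ff}. As a rule $\R$ contains integrations, so one has to prove that each of infinitely many integrations can be performed in local functions.

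Many sufficient conditions are known. Some use a pair of Hamiltonian operators \cite{dor,olv87,bdsk,dsk}, a Hamiltonian and a symplectic operator \cite{wang}, or a scaling symmetry \cite{sw}. For strongly skew-adjoint Hamiltonian operators, De Sole, Kac and Turhan \cite{dskt} showed that the obstruction at each step lies in a finite-dimensional space, but its vanishing has to be established case by case.

Sergyeyev \cite[Theorem 1]{serg} proposed a statement that needs no such structures: if $\R$ is hereditary, weakly nonlocal and \emph{normal}, then the locality of $\R(Q)$ implies that of all $\R^j(Q)$. The closest later work is due to Carpentier \cite{car}, see also \cite{carth}. He identified the scalar rational operators that can generate commuting hierarchies, and proved locality for those which are weakly nonlocal and respect a parity grading. Operators outside these classes have been treated individually, see e.g.\ \cite{car} and, for difference equations, \cite{cmw}.

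The statement from \cite{serg} cannot hold without a further hypothesis. The operator $\R=D^2+D^{-1}$ is hereditary and normal, and $\R(u_x)=u_{xxx}+u$ is local, but $\R^2(u_x)$ is not. Moreover, normality excludes standard systems such as the vector mKdV equation. Both points are explained in Section~\ref{sec:ex}.

Our main result, Theorem~\ref{main}, replaces the sufficient conditions by a necessary and sufficient one, valid for rational matrix operators. Besides heredity we assume only that the domain of $\R$ is closed under the commutator. By Proposition~\ref{nec}, both assumptions are forced by the existence of a nondegenerate local hierarchy preserving $\R$. The theorem computes all the obstructions to locality along a single function $u=\varphi(x)$, without constructing the hierarchy.

If $\varphi$ is a stationary solution of $u_\tau=Q$, finitely many of these obstructions control the rest. This gives the sharp finite test of Theorem~\ref{fin}; we know of no earlier result of this kind. In the situation of Corollary~\ref{vac} one iterate does suffice, even for operators that are neither normal nor weakly nonlocal. For weakly nonlocal operators and the seed $u_x$, the test reduces to $s$ identities between constant matrices (Corollary~\ref{kal}).

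Finally, it was conjectured in \cite{mn} that higher recursion operators stay weakly nonlocal, and this was studied under additional hypotheses in \cite{serg,car}. Theorem~\ref{pow} gives the exact condition.

\section{Preliminaries}

We work over $\C$ and write $u_j$ for the $j$th $x$-derivative of $u=(u^1,\dots,u^s)^T$. Let $\OO$ be the algebra of germs of analytic functions of $x$ at a point $x_0$, and fix $\varphi\in\OO^s$. A \emph{local function} is a germ, at the jet of $\varphi$ at $x_0$, of an analytic function of $x$ and finitely many $u_j$. Thus $x_0$ and $\varphi$ are arbitrary, provided that our data are analytic at this jet. Time, if present, is a parameter and is kept fixed.

Local functions form a factorial domain $\A$ with field of fractions $\K$ and total derivative $D$. The substitution $u=\varphi(x)$ is a differential homomorphism $\A\to\OO$, denoted by a bar. We put $Z'=\sum_j(\p Z/\p u_j)D^j$. For an operator $\mathfrak H=\sum h_jD^j$ we put $\mathfrak H'[Z]=\sum h_j'(Z)D^j$. As usual,
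\[
[X,Y]=Y'(X)-X'(Y),\qquad L_Z(\R)=\R'[Z]-[Z',\R].
\]

We consider $s\times s$ pseudodifferential operators in Guthrie's form \cite{gut},
\begin{equation}\label{ro}
\R=\R_++G\nabla^{-1}\circ\Gamma,\qquad \R_+=\sum_{i\ge0} r_iD^i,\qquad \nabla=D-U,
\end{equation}
where $\R_+$ is a differential operator and $G,\Gamma,U$ are local matrices of sizes $s\times p$, $p\times s$, $p\times p$. An operator is \emph{weakly nonlocal} if it can be written in this way with $U=0$. We denote the columns of $G$ by $G_\alpha$ and the rows of $\Gamma$ by $\gamma_\alpha$.

Set $\Gamma^{(0)}=\Gamma$, $G^{(0)}=G$ and
\[
\Gamma^{(j+1)}=D(\Gamma^{(j)})-U\Gamma^{(j)},\qquad G^{(j+1)}=D(G^{(j)})+G^{(j)}U.
\]
We call (\ref{ro}) \emph{reduced} if the columns of the $\Gamma^{(j)}$ span $\K^p$, and so do the rows of the $G^{(j)}$. For $U=0$ this means that the $G_\alpha$, and likewise the $\gamma_\alpha$, are linearly independent over $\C$.

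Every matrix whose entries are ratios of differential operators has a reduced form over $\K$. Indeed, companion matrices give a form (\ref{ro}). Following Kalman \cite{kalm}, one then restricts $\nabla$ to the span of the columns of the $\Gamma^{(j)}$ and factors out the common kernel of the $G^{(j)}$. Hence all rational operators are covered once the base jet is chosen away from the poles. \emph{From now on (\ref{ro}) is assumed to be reduced.}

Define differential operators $a,b,k$ on $(s+p)$-component columns $e=(X,w)$ by
\[
ae=\R_+(X)+Gw,\qquad be=X,\qquad ke=\nabla w-\Gamma X.
\]
A \emph{pair} is an element $e\in\A^{s+p}$ with $ke=0$. To say that $\R(X)$ is local means that $X=be$ for some pair $e$, and then $\R(X)=ae$. The freedom in $w$ is the choice of integration constants. The operator $\R$ is \emph{hereditary} if $L_{ae}(\R)=\R\circ L_{be}(\R)$ for all pairs $e$.

A \emph{chain} with seed $Q$ is a finite or infinite sequence of pairs with $be_0=Q$ and $be_{j+1}=ae_j$. We write $Q_0=Q$ and $Q_{j+1}=ae_j$. Thus a chain $e_0,\dots,e_n$ provides local iterates $Q_j=\R^j(Q)$ for $j\le n+1$.

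We also use \emph{generic} pairs $e=(X,w)$ and $f=(Y,v)$. Here $w$, $v$ and all derivatives of $X$, $Y$ are indeterminates, and by definition $Dw=Uw+\Gamma X$ and $Dv=Uv+\Gamma Y$. A \emph{linear form} is an $\A$-linear combination of the indeterminates of one generic pair, or a column of such combinations. \emph{Bilinear forms} are defined similarly. Identities between forms remain true when actual pairs are substituted.

We call $\R$ \emph{closed} if there is a $p$-component bilinear form $\Theta$ such that
\begin{equation}\label{closed}
\nabla\Theta(e,f)=k'[be]f-k'[bf]e .
\end{equation}
This ensures that $\bigl([X,Y],\,v'(X)-w'(Y)+\Theta(e,f)\bigr)$ is a pair whenever $e$ and $f$ are. It is a version of the integrability, or preHamiltonian, condition on the denominator of $\R$, see \cite{car,cmw} and, for the link with Lie algebroids, \cite{kvl}. If $U=0$, the right-hand side of (\ref{closed}) has components $X\cdot\gamma_\alpha'(Y)-Y\cdot\gamma_\alpha'(X)$. Hence \emph{a weakly nonlocal operator is closed if $\gamma_\alpha'=\gamma_\alpha'^\dagger$ for all $\alpha$}. This is the first of the three requirements in the definition of normality in \cite{serg}.

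A closed hereditary operator will be called \emph{admissible}. The next two statements are proved in the Appendix. Lemma~\ref{str}(iii) and Proposition~\ref{nec} are matrix counterparts of results in \cite{car,cmw}.

\begin{lem}\label{str}
(i) An $(s+p)$-component linear or bilinear form annihilated by $k$ and $b$ is zero.

(ii) For $Z\in\A^s$ we have $L_Z(\R)=0$ if and only if there is a linear form $\Delta_Z$, necessarily unique, such that
\begin{equation}\label{lift}
k\Delta_Zf=k'[Z]f,\qquad b\Delta_Zf=-Z'(bf),\qquad a\Delta_Zf=a'[Z]f-Z'(af).
\end{equation}

(iii) Let $\R$ be admissible. Then $\beta_0=(0,\Theta)$ is skew-symmetric, and there is a skew-symmetric bilinear form $\beta_1$ such that
\begin{equation}\label{beta}
\begin{gathered}
k\beta_1(e,f)=k'[ae]f-k'[af]e,\qquad a\beta_1(e,f)=a'[ae]f-a'[af]e,\\
b\beta_1(e,f)=a'[be]f-a'[bf]e-a\beta_0(e,f).
\end{gathered}
\end{equation}
\end{lem}

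Call a chain \emph{nondegenerate} if no nonzero linear form vanishes on all its members.

\begin{prop}\label{nec}
If there is a nondegenerate chain with $L_{Q_j}(\R)=0$ for all $j$, then $\R$ is admissible.
\end{prop}

\section{The main result}

Consider the space
\[
\E=\{h\in\OO^{s+p}:\ \bar kh=0\}.
\]
Whenever an operator or a form is applied to elements of $\E$ or $\OO^s$, its coefficients are evaluated at $\varphi$, and we omit the bars. By the existence theorem for linear ODEs, $b:\E\to\OO^s$ is onto and has a $p$-dimensional kernel. Consequently
\[
\N=\Bigl\{h=\sum_{j\ge0}h_j\lambda^j\in\E[[\lambda]]:\ (b-\lambda a)h=0\Bigr\}
\]
is a free $\C[[\lambda]]$-module of rank $p$, and every element of that kernel occurs as $h_0$. Likewise, the equation
\begin{equation}\label{psi}
(b-\lambda a)\psi=\bar Q,\qquad \psi=\sum_{j\ge0}\psi_j\lambda^j\in\E[[\lambda]],
\end{equation}
is always solvable. Choosing a solution amounts to choosing $p$ integration constants at each step. Put $\beta=\beta_0-\lambda\beta_1$.

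\begin{theo}\label{main}
Let $\R$ be admissible, let $L_Q(\R)=0$, and let $\psi$ solve (\ref{psi}). A chain $e_0,\dots,e_n$ with seed $Q$ and $\bar e_j=\psi_j$ exists if and only if
\begin{equation}\label{crit}
\beta(\psi,h)\equiv\Delta_Qh\pmod{\lambda^{n+1}}\qquad\text{for all }h\in\N,
\end{equation}
and it is then unique.

In particular, $Q$ is the seed of an infinite local hierarchy if and only if $\Delta_Q=\beta(\psi,\cdot)$ on $\N$ for some solution $\psi$ of (\ref{psi}). In any such hierarchy $[Q_i,Q_j]=0$ for all $i,j$.
\end{theo}

The proof rests on two facts. The first describes how $\Delta_Z$ changes along a chain.

\begin{lem}\label{step}
Let $\R$ be admissible and let $e$ be a pair such that $L_Z(\R)=0$ for $Z=be$. Then $Z_1=ae$ satisfies $L_{Z_1}(\R)=0$, and
\begin{equation}\label{two}
\Delta_Zf=\beta_0(e,f)-e'(bf),\qquad \Delta_{Z_1}f=\beta_1(e,f)-e'(af).
\end{equation}
\end{lem}

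\noindent{\em Proof.} The first claim follows from heredity. Linearizing $ke=0$, $be=Z$ and $ae=Z_1$ gives
\begin{equation}\label{lin}
ke'(Y)=-k'[Y]e,\qquad be'(Y)=Z'(Y),\qquad ae'(Y)=Z_1'(Y)-a'[Y]e.
\end{equation}
By (\ref{closed}), (\ref{lift}) and (\ref{lin}), the two sides of the first formula in (\ref{two}) have the same images under $k$ and $b$. They coincide by Lemma~\ref{str}(i). Applying $a$ to this formula and using the last equation in (\ref{beta}), we get
\[
b\beta_1(e,f)=Z'(af)-Z_1'(bf).
\]
Hence $b$ maps $\beta_1(e,f)-e'(af)$ to $-Z_1'(bf)$. By (\ref{beta}) and (\ref{lin}), $k$ maps it to $k'[Z_1]f$. Lemma~\ref{str}(i) now gives the second formula. $\square$

\medskip
The second fact is the key step. It shows that the locality of one integration is decided along $\varphi$ alone.

\begin{prop}\label{poin}
Let $\R$ be admissible, let $L_Z(\R)=0$, and let $\chi\in\E$ satisfy $b\chi=\bar Z$. A pair $e$ with $be=Z$ and $\bar e=\chi$ exists if and only if
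\begin{equation}\label{inner}
\beta_0(\chi,h)=\Delta_Zh\qquad\text{for all $h\in\E$ with $bh=0$},
\end{equation}
and it is then unique.
\end{prop}

\noindent{\em Proof.} Necessity follows by evaluating the first formula in (\ref{two}) at $\varphi$. To prove sufficiency, we find the equation that the variation of $w$ must obey and integrate it along a homotopy.

Adjoin to $\A$ a column $w$ of $p$ indeterminates with $Dw=Uw+\Gamma Z$. For generic $f=(Y,v)$ write $\Delta_Zf=(-Z'(Y),S(f))$ and
\[
\Theta((Z,w),f)-S(f)=\Lambda(Y)+Mv.
\]
Here $\Lambda$ is a differential operator, $M$ is a $p\times p$ matrix, and both are affine in $w$. Let $-P(Y)w$ be the part of $\Lambda(Y)$ that is linear in $w$. By (\ref{closed}) and (\ref{lift}),
\[
\nabla(\Lambda(Y)+Mv)=U'[Y]w+(\Gamma Z)'(Y).
\]
Put $\mathcal D=D-[U,\cdot\,]$. Separating the terms that contain $v$, we obtain
\begin{equation}\label{split}
\mathcal DM=0,\qquad \nabla\Lambda(Y)+M\Gamma Y=U'[Y]w+(\Gamma Z)'(Y).
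\end{equation}
Define a derivation $\p_Y$ on $\A[w]$ by $\p_Yg=g'(Y)$ for $g\in\A$ and $\p_Yw=\Lambda(Y)$. The second equation in (\ref{split}) says that
\begin{equation}\label{comm}
\p_YD-D\p_Y=(M\Gamma Y)\cdot\frac{\p}{\p w}.
\end{equation}

We claim that
\begin{equation}\label{inv}
\p_YM+[P(Y),M]=0.
\end{equation}
Write $\simeq$ for equality modulo terms in which $Y$ is not differentiated. Applying $\p_Y$ to $\mathcal DM=0$ and using (\ref{comm}) gives $\mathcal D(\p_YM)\simeq[U'[Y],M]$. The terms linear in $w$ in the second equation of (\ref{split}) give $\mathcal DP(Y)\simeq-U'[Y]$. Since $\mathcal DM=0$, the left-hand side $H$ of (\ref{inv}) satisfies $\mathcal DH\simeq0$. But $H$ is linear in $Y$ and its derivatives. If it were nonzero and of order $j\ge0$ in $Y$, then $\mathcal DH$ would have order $j+1$. This proves (\ref{inv}).

Now put $u^\tau=\varphi+\tau(u-\varphi)$ for $0\le\tau\le1$. Let a superscript $\tau$ on an expression denote the substitution
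\[
u_j\mapsto D^j(u^\tau),\qquad D^jY\mapsto D^j(u-\varphi),\qquad w\mapsto w^\tau,
\]
where $w^\tau$ is defined by the Cauchy problem
\begin{equation}\label{cauchy}
\frac{dw^\tau}{d\tau}=\Lambda(Y)^\tau,\qquad (\bar Z,w^0)=\chi.
\end{equation}
This is an inhomogeneous \emph{linear} system. Its coefficients depend analytically on $x$ and finitely many $u_j$ in a neighbourhood of the base jet that can be chosen independently of $\tau$. Therefore $w^\tau$ exists for all $\tau\in[0,1]$ and is local. Since $u-\varphi$ vanishes at $\varphi$, we have $\overline{w^\tau}=w^0$. Also, $dg^\tau/d\tau=(\p_Yg)^\tau$ for every $g\in\A[w]$.

Condition (\ref{inner}) says that $M^0v=0$ for all solutions of $\bar\nabla v=0$, that is, $M^0=0$. By (\ref{inv}), $M^\tau$ obeys a homogeneous linear system in $\tau$, so $M^\tau=0$.

Finally, let $\varepsilon=D(w^\tau)-(Uw+\Gamma Z)^\tau$. The chain rule and (\ref{comm}) give
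\[
\frac{d\varepsilon}{d\tau}=(D\p_Yw-\p_YDw)^\tau-P(Y)^\tau\varepsilon=-P(Y)^\tau\varepsilon .
\]
As $\chi\in\E$, we have $\varepsilon=0$ at $\tau=0$, and hence also at $\tau=1$. Thus $e=(Z,w^1)$ is the required pair.

For any pair $(Z,w)$, formula (\ref{two}) gives $w'(Y)=\Lambda(Y)$. If its value at $\varphi$ is $\chi$, then $w$ evaluated on $u^\tau$ solves (\ref{cauchy}). This proves uniqueness. $\square$

\medskip
\noindent{\em Proof of Theorem~\ref{main}.} For $n=0$ the first claim is Proposition~\ref{poin}. Suppose that $e_0,\dots,e_{n-1}$ exist. By Lemma~\ref{step} the forms $\Delta_i=\Delta_{Q_i}$ are defined for $i\le n$. Let $h\in\N$. Since $bh_{j+1}=ah_j$, the terms with $e_i'$ cancel when we subtract the two formulas (\ref{two}):
\[
\Delta_ih_{j+1}-\Delta_{i+1}h_j=\beta_0(\psi_i,h_{j+1})-\beta_1(\psi_i,h_j),\qquad i<n.
\]
Summing over $i+j=n-1$, we find that the coefficient of $\lambda^n$ in $\beta(\psi,h)-\Delta_Qh$ equals
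\[
\beta_0(\psi_n,h_0)-\Delta_nh_0 .
\]
Here $h_0$ runs through the kernel of $b$ in $\E$, and $b\psi_n=a\psi_{n-1}=\bar Q_n$. By Proposition~\ref{poin}, this coefficient vanishes for all $h$ exactly when $e_n$ exists, and $e_n$ is then unique. Induction proves the criterion for finite and for infinite chains.

Commutativity follows from Lenard's argument, cf.\ \cite{car}. Put $C_{i,j}=e_j'(Q_i)+\Delta_ie_j$, so that $bC_{i,j}=[Q_i,Q_j]$. By (\ref{two}),
\begin{align*}
C_{i,j}&=e_j'(Q_i)-e_i'(Q_j)+\beta_0(e_i,e_j),\\
C_{i+1,j}&=e_j'(Q_{i+1})-e_i'(Q_{j+1})+\beta_1(e_i,e_j).
\end{align*}
Hence $C_{i,j}=-C_{j,i}$ and $C_{i+1,j}=-C_{j+1,i}=C_{i,j+1}$. So $C_{i,j}$ is skew-symmetric and depends only on $i+j$, and therefore it vanishes. $\square$

\medskip
When there is only one nonlocal term, nothing is left to check for the seed $G$.

\begin{cor}\label{one}
Let $\R=\R_++GD^{-1}\circ\gamma$ be hereditary, where $G$ is a column and $\gamma\neq0$ is a row with $\gamma'=\gamma'^\dagger$. Then all $\R^j(G)$ are local and commute, for any choice of integration constants.
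\end{cor}

\noindent{\em Proof.} We may assume $G\ne0$. Take $Q=0$, so that $\Delta_Q=0$ and $\psi\in\N$. The module $\N$ has rank one, so the skew-symmetric form $\beta$ vanishes on it. Thus (\ref{crit}) always holds, and $e_0=(0,1)$ gives $Q_1=G$. $\square$

\section{Hereditary operators and stationary solutions}

Now choose $\varphi$ to be a stationary solution of $u_\tau=Q$, that is, $\bar Q=0$. Call a chain \emph{normalized} if $\bar e_j=0$ for all $j$. In other words, every integral is taken so as to vanish at $u=\varphi$.

Define subspaces of $\OO^s$ by
\[
W_0=0,\qquad W_{n+1}=a(b^{-1}W_n),\qquad W=\bigcup_nW_n,
\]
with preimages taken in $\E$. They increase with $n$, and $W_n=\{bh_n:h\in\N\}$. If $W_n=W_{n+1}$, then $W=W_n$.

\begin{theo}\label{fin}
Let $\R$ be admissible, $L_Q(\R)=0$ and $\bar Q=0$. Let $d$ be an integer such that $\dim(W\cap\ker\overline{Q'})\le d$. In particular, one may take $d=sq$ if $Q$ has order $q$ and $\det(\p Q/\p u_q)$ does not vanish identically along $\varphi$.

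(i) If the normalized iterates $\R^j(Q)$ are local for $j\le d+1$, then they are local for all $j$ and commute.

(ii) If the iterates $\R^j(Q)$, $j\le d+2$, are local for every choice of integration constants, i.e., for every solution $\psi$ of (\ref{psi}), then the same holds for all $j$, and $\beta=0$ on $\N\times\N$.
\end{theo}

\noindent{\em Proof.} The value $d=sq$ is allowed because a linear system of $s$ ODEs of order $q$ with generically invertible leading coefficient has at most $sq$ independent solutions.

(i) We are given a normalized chain $e_0,\dots,e_d$. As $\bar e_0=0$, formula (\ref{two}) gives $\Delta_Qh=-e_0'(bh)$ for $h\in\E$. By Theorem~\ref{main} with $\psi=0$, a normalized chain $e_0,\dots,e_n$ therefore exists if and only if
\begin{equation}\label{ker}
W_n\subset\ker\overline{e_0'}.
\end{equation}
In particular, (\ref{ker}) holds for $n=d$, and $\Delta_Qh_d=0$ for all $h\in\N$. Since $\bar Q=0$, the last equation in (\ref{lift}) yields
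\[
Q'(bh_{d+1})=Q'(ah_d)=-a\Delta_Qh_d=0 .
\]
Thus $W_{d+1}\subset W\cap\ker\overline{Q'}$, and $\dim W_{d+1}\le d$. The $d+1$ inclusions $W_0\subset\dots\subset W_{d+1}$ cannot all be strict. Hence $W=W_d$, and (\ref{ker}) holds for all $n$.

(ii) By (i), $\Delta_Q=0$ on $\N$ and $m=\dim W\le d$. The solutions of (\ref{psi}) are now the elements of $\N$, so Theorem~\ref{main} gives $\beta\equiv0\pmod{\lambda^{d+2}}$ on $\N\times\N$.

The pencil $b-\lambda a$ maps the $(m+p)$-dimensional space $b^{-1}W$ to $W$ and has rank $m$. By Kronecker's theorem \cite[Ch.~XII]{gant}, the kernel of such a pencil over $\C(\lambda)$ has a basis of $p$ polynomial vectors whose degrees add up to at most $m$. These vectors belong to $\N$ and span it over $\C((\lambda))$. The value of $\beta$ on two distinct ones is a polynomial of degree at most $m+1\le d+1$. It is divisible by $\lambda^{d+2}$ and hence zero. By skew-symmetry $\beta=0$ on $\N\times\N$, so (\ref{crit}) holds for all $\psi$ and $n$. $\square$

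\medskip
Example~1 below shows that the bound $sq+1$ in (i) is sharp for all $s,q\ge1$. For prescriptions of the constants other than those in (i) and (ii), Theorem~\ref{main} still applies, but we claim no finite bound.

If $\bar G=0$, then $W=0$ and we can take $d=0$. This gives the following replacement for \cite[Theorem 1]{serg}.

\begin{cor}\label{vac}
Let $\R$ be admissible and $L_Q(\R)=0$. Suppose that $Q$ and $G$ vanish at $u=\varphi$, and that $\nabla w=\Gamma Q$ has a local solution vanishing at $u=\varphi$. Then all normalized iterates $\R^j(Q)$ are local and commute.
\end{cor}

For $U=0$ the assumption on $w$ just says that $\R(Q)$ is local, because $\bar w$ is then a constant and can be subtracted.

For the seed $u_1$ the test becomes purely algebraic.

\begin{cor}\label{kal}
Let $\R$ be hereditary, with $U=0$, $\gamma_\alpha'=\gamma_\alpha'^\dagger$ and coefficients independent of $x$, and let $\varphi$ be constant. The normalized iterates $\R^j(u_1)$ are all local if and only if
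\[
\bar\Gamma\,\bar r_0^{\,j}\,\bar G=0,\qquad j=0,\dots,s-1 .
\]
\end{cor}

\noindent{\em Proof.} We have $L_{u_1}(\R)=0$ and $\delta(\gamma_\alpha\cdot u_1)/\delta u=\gamma_\alpha'(u_1)-D(\gamma_\alpha)=0$. Since the kernel of $\delta/\delta u$ is $\im D$ \cite{olv}, there is a pair $e_0=(u_1,w)$, and we can take $\bar w=0$. Linearizing $Dw=\Gamma u_1$ at $\varphi$ gives $\overline{w'}=\bar\Gamma$. Hence $\ker\overline{e_0'}$ consists of the constant vectors annihilated by $\bar\Gamma$.

As long as $W_n$ lies in this kernel, we have $W_{n+1}=\bar r_0W_n+\bar G\C^p$. So (\ref{ker}) holds for all $n$ if and only if $\bar\Gamma\bar r_0^{\,j}\bar G=0$ for all $j$. By the Cayley--Hamilton theorem it is enough to take $j<s$. $\square$

\section{Higher recursion operators}

The form $\beta$ also determines which powers of $\R$ are weakly nonlocal. The implication (b)$\Rightarrow$(a) below uses the product formula of \cite{eor}, as in \cite{serg,car}.

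\begin{theo}\label{pow}
Let $\R$ be admissible with $U=0$, and let $n\ge1$. The following are equivalent:

(a) $\R,\R^2,\dots,\R^n$ are weakly nonlocal;

(b) $\R^j(G_\alpha)$ is local for all $j<n$ and all $\alpha$;

(c) $\beta\equiv0\pmod{\lambda^n}$ on $\N\times\N$.
\end{theo}

\noindent{\em Proof.} Apply Theorem~\ref{main} to $Q=0$ and to chains that start with $e_0=(0,c)$, where $c$ runs through a basis of $\C^p$. The corresponding series $\psi$ form a basis of $\N$, whatever the later constants are. This proves that (b) and (c) are equivalent.

For $n=1$ both (a) and (b) hold. Assume that both hold for some $n$. For a pair $(Z,w)$ and a local row $\eta$ we have, modulo differential operators,
\[
\R\circ ZD^{-1}\circ\eta\equiv\R(Z)D^{-1}\circ\eta-GD^{-1}\circ w\eta .
\]
By induction, $\R^n\equiv\sum_{j<n}\R^j(G)D^{-1}\circ\eta_j$ with local matrices $\eta_j$ and $\eta_{n-1}=\Gamma$. Put $N=\Gamma\,\R^{n-1}(G)$ and $T=D^{-1}\circ ND^{-1}$. Then $\R^{n+1}$ differs from $GT\circ\Gamma$ by a weakly nonlocal operator. If $\R^n(G)$ is local, that is, if $N\in\im D$, then $T$ and hence $\R^{n+1}$ are weakly nonlocal.

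Conversely, let $GT\circ\Gamma$ be weakly nonlocal. Weakly nonlocal operators over $\K$ form a bimodule over differential operators, and they include $D\circ T$ and $T\circ D$. Commuting with $D$ on the left and on the right, we see that all $G^{(i)}T\circ\Gamma^{(j)}$ are weakly nonlocal. Since (\ref{ro}) is reduced, $T$ is weakly nonlocal over $\K$.

For an entry $\nu$ of $N$ we can thus write $D^{-1}\circ\nu D^{-1}=\sum f_iD^{-1}\circ g_i$, where the $g_i\in\K$ are linearly independent over $\C$ and $g_1=1$. Multiplying by $D$ on the left and comparing nonlocal parts gives $\nu D^{-1}=\sum D(f_i)D^{-1}\circ g_i$. The Wronskian of the $g_i$ is nonzero, so $\nu=D(f_1)$. By Lemma~\ref{reg} in the Appendix, $f_1$ is local. Hence $\R^n(G)$ is local. $\square$

\begin{cor}\label{allpow}
Let $\R$ be admissible with $U=0$. All powers of $\R$ are weakly nonlocal in each of the following cases: $p=1$; the assumptions of Theorem~\ref{fin}(ii) hold for some $Q$; $\bar G=0$ and $\R^2$ is weakly nonlocal.
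\end{cor}

\noindent{\em Proof.} In the first two cases we have seen that $\beta=0$ on $\N\times\N$. By Theorem~\ref{pow}, the third case is the second one with $Q=0$ and $d=0$. $\square$

\section{Examples}\label{sec:ex}

{\em Example 1.} Every operator with constant coefficients is hereditary, because then $L_Z(\R)=[\R,Z']$ and $(\R(Z))'=\R\circ Z'$. Consider
\[
\R=D^2+D^{-1},\qquad Q=u_q,\quad q\ge1 .
\]
Normality in the sense of \cite{serg} requires that $\gamma_\alpha'$ and $(\R^\dagger(\gamma_\alpha))'$ be self-adjoint and that $L_{G_\alpha}(\gamma_\mu)=0$ for all $\alpha,\mu$. Here $L_Z(\gamma)=\gamma'(Z)+Z'^\dagger(\gamma)$. In our case $G=\gamma=1$ and $\R^\dagger(\gamma)=-x+\mathrm{const}$, so $\R$ is normal. Also $L_Q(\R)=0$, and $\R^j(Q)$ is local for $j\le q$. However, $\R^q(Q)\equiv u$ modulo $\im D$, so $\R^{q+1}(Q)$ is nonlocal for all integration constants.

This contradicts Proposition~1 and Theorem~1 of \cite{serg}. The proof given there infers $L_Q(\R^\dagger(\gamma))=0$ from $L_Q(\R)=0$ and $L_Q(\gamma)=0$. That inference is valid only up to an integration constant: here $L_{u_1}(-x)=1$.

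For arbitrary $s$ consider the admissible operator
\[
\R(X^1,\dots,X^s)=(D^{-1}X^s,X^1,\dots,X^{s-1}),
\]
with $Q=u_q$ and $\varphi=0$. Since $\R^s=D^{-1}$, the normalized iterates are local up to $\R^{sq}(Q)=u$, and the next one is not. So $sq+1$ cannot be replaced by $sq$ in Theorem~\ref{fin}(i).

\medskip
The hierarchies in the next two examples are known. They show that Corollary~\ref{vac} applies where the hypotheses of \cite[Theorem 1]{serg} and of the locality theorem in \cite{car} fail.

\medskip\noindent
{\em Example 2.} The vector mKdV equation $u_t=u_3+\frac32(u\cdot u)u_1$ has the hereditary recursion operator \cite{swr}
\[
\R=D^2+u\cdot u+u_1D^{-1}\circ u^T-\sum_{i<j}J_{ij}u\,D^{-1}\circ(J_{ij}u_1)^T,
\]
where the $J_{ij}$ form the standard basis of the skew-symmetric matrices. All $\gamma_\alpha'$ are self-adjoint, $\R(u_1)$ is local, and $u_1$ and all $G_\alpha$ vanish at $u=0$. By Corollary~\ref{vac}, the normalized iterates $\R^j(u_1)$ are local and commute.

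For $s\ge3$, the product $(J_{12}u_1)\cdot(J_{13}u)$ is the third component of $u$ times the derivative of the second, which is not a total derivative. Hence $\R$ is not normal, and by Theorem~\ref{pow} the operator $\R^2$ is not weakly nonlocal. Thus the Maltsev--Novikov conjecture, as formulated in \cite{serg}, does need an additional hypothesis. A similar effect for products of Hamiltonian and symplectic operators was observed in \cite{wang}.

\medskip\noindent
{\em Example 3.} The Calogero--Degasperis--Ibragimov--Shabat equation
\[
u_t=u_3+3u^2u_2+9uu_1^2+3u^4u_1
\]
has a hereditary recursion operator that is not weakly nonlocal \cite{car}:
\[
\R=u^{-1}D\circ(D+2u^2)^{-1}\circ(D+u^2-u_1/u)^2\circ(D+2u^2)\circ D^{-1}\circ u .
\]
Put $g=u_2+4u^2u_1+u^5$. Then $\R$ has the form (\ref{ro}) with $\R_+=D^2+2u^2D+10uu_1+u^4$ and
\[
G=(2g,\,-2u),\qquad \Gamma=\begin{pmatrix}u\\ g\end{pmatrix},\qquad
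U=\begin{pmatrix}0&0\\ 2ug&-2u^2\end{pmatrix}.
\]
This form is reduced because $uD(g)-u_1g\neq0$.

For generic pairs $(X,w_1,w_2)$ and $(Y,v_1,v_2)$ put $\xi=X+2uw_1$ and $\eta=Y+2uv_1$. We have $(D+u^2)^2\xi=g'(X)+2gw_1$ and $(D+2u^2)w_2=g\xi$. These identities and their analogues for $\eta$ give (\ref{closed}) with
\[
\Theta=\bigl(0,\ \xi D\eta-\eta D\xi+4(w_1v_2-v_1w_2)\bigr).
\]
So $\R$ is admissible. For $Q=u_1$ we can take $w_1=u^2/2$ and $w_2=(u_1+u^3)^2/2$. These vanish at $u=0$ together with $Q$ and $G$, and Corollary~\ref{vac} yields the whole local hierarchy.

\section*{Appendix}

Here we prove Lemma~\ref{str} and Proposition~\ref{nec}. We first show that integration does not create poles.

\begin{lem}\label{reg}
Let $\mathcal M$ be a free $\A$-module with an additive map $\nabla$ such that $\nabla(gm)=D(g)m+g\nabla m$, and extend $\nabla$ to $\K\otimes\mathcal M$. If $m\in\K\otimes\mathcal M$ and $\nabla m\in\mathcal M$, then $m\in\mathcal M$.
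\end{lem}

\noindent{\em Proof.} Since $\A$ is factorial, the ideal $I=\{g\in\A:gm\in\mathcal M\}$ has a generator $g_0\ne0$. The Leibniz rule gives $D(I)\subset I$. Also, $\p/\p u^i_j$ preserves $I$ for large $j$, since it annihilates $g_0$. From $[\p/\p u^i_{j+1},D]=\p/\p u^i_j$ we see that all $\p/\p u^i_j$ preserve $I$, and then so does $\p/\p x$. If $g_0$ vanished at the base jet, all its Taylor coefficients would therefore vanish. Hence $g_0$ is a unit. $\square$

\medskip
Let $F$ be the $(s+p)\times s$ operator with blocks $1$ and $\nabla^{-1}\circ\Gamma$. Then $kF=0$, $bF=1$ and $aF=\R$. The \emph{symbol} of a linear form $\ell(f)=T(Y)+Jv$ is
\[
\sigma(\ell)=\ell(F)=T+J\nabla^{-1}\circ\Gamma=T+\sum_{j\ge0}(-1)^jJ\Gamma^{(j)}D^{-j-1}.
\]
We have $\sigma(D\ell)=D\circ\sigma(\ell)$. Since (\ref{ro}) is reduced, $\sigma$ is injective, also on forms with coefficients in $\K$. The same applies to bilinear forms $\ell(e,f)$, whose symbols have linear forms in $e$ as coefficients.

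\begin{lem}\label{sym}
(i) If $\Xi$ is an $(s+p)\times s$ operator and $k\Xi$, $a\Xi$, $b\Xi$ are symbols, then $\Xi$ is a symbol.

(ii) A linear form that vanishes on all pairs is zero.
\end{lem}

\noindent{\em Proof.} (i) The upper block of $\Xi$ is the symbol $b\Xi$. For the lower block $\Xi_2$ it follows that $\nabla\Xi_2$ and $G\Xi_2$ are symbols. By the identity
\[
G^{(j+1)}\Xi_2=D\circ G^{(j)}\Xi_2-G^{(j)}\nabla\Xi_2,
\]
so are all $G^{(j)}\Xi_2$. Hence $\Xi_2=\sigma(\ell)$ for a form $\ell$ over $\K$. The form $\nabla\ell$ has local coefficients, and by Lemma~\ref{reg} so does $\ell$.

(ii) The entries of $F$ are ratios of differential operators. By the Ore property they have a common right denominator, so $F\circ B$ is differential for some scalar differential operator $B\ne0$. Multiplying $B$ on the right by a suitable function, we can make the coefficients of $F\circ B$ local. Then $(F\circ B)(H)$ is a pair for each $H\in\A^s$. If $\ell$ vanishes on these pairs, then $\sigma(\ell)\circ B=0$, whence $\ell=0$. $\square$

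\medskip
\noindent{\em Proof of Lemma~\ref{str}.} (i) Since $\nabla$ is invertible, an operator $\Xi$ is determined by $k\Xi$ and $b\Xi$, and these can be prescribed arbitrarily. It remains to use the injectivity of $\sigma$.

(ii) For any $Z\in\A^s$ put $\Xi_Z=-F'[Z]-F\circ Z'$. Differentiating $kF=0$, $bF=1$ and $aF=\R$ along $Z$ gives
\begin{equation}\label{xi}
k\Xi_Z=k'[Z]F,\qquad b\Xi_Z=-Z',\qquad a\Xi_Z=a'[Z]F-Z'\circ\R-L_Z(\R).
\end{equation}
If $L_Z(\R)=0$, then by Lemma~\ref{sym}(i) $\Xi_Z$ is the symbol of a form, and this form satisfies (\ref{lift}). Conversely, the first two equations in (\ref{lift}) force $\sigma(\Delta_Z)=\Xi_Z$, and the third then gives $L_Z(\R)=0$.

(iii) Assume at first only that $\R$ is closed. Denote the prescribed values of $k\beta_1$, $a\beta_1$, $b\beta_1$ in (\ref{beta}) by $\rho_k$, $\rho_a$, $\rho_b$. Define an operator $\Psi$, whose coefficients are linear forms in $e$, by $k\Psi=\sigma(\rho_k)$ and $b\Psi=\sigma(\rho_b)$.

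Let $e$ be an actual pair, $Z=be$ and $Z_1=ae$. Comparing images under $k$ and $b$ shows that $\Xi_Z=\sigma(\beta_0)-e'$. Applying $a$ and using (\ref{lin}) and (\ref{xi}), we get
\[
\sigma(\rho_b)=L_Z(\R)+Z'\circ\R-Z_1'.
\]
Another comparison of images under $k$ and $b$ now gives
\[
\Psi=\Xi_{Z_1}+e'\circ\R+F\circ L_Z(\R).
\]
Applying $a$ once more, we obtain
\begin{equation}\label{tors}
\sigma(\rho_a)-a\Psi=L_{ae}(\R)-\R\circ L_{be}(\R).
\end{equation}

The coefficients of the left-hand side are linear forms in $e$. If $\R$ is hereditary, they vanish by Lemma~\ref{sym}(ii). Lemma~\ref{sym}(i) then gives $\Psi=\sigma(\beta_1)$ for a bilinear form $\beta_1$, which satisfies (\ref{beta}). Skew-symmetry, first of $\beta_0$ and then of $\beta_1$, follows by applying (i) to their symmetric parts. $\square$

\medskip
\noindent{\em Proof of Proposition~\ref{nec}.} Consider the operator
\[
\Omega=\nabla^{-1}\circ\sigma\bigl(k'[be]f-k'[bf]e\bigr),
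\]
and let $\omega_j(e)$ be its coefficient at $D^{-j-1}$. For a member $e$ of the chain, the form $\Delta_{be}f+e'(bf)$ is annihilated by $b$ and is mapped by $k$ to $k'[be]f-k'[bf]e$. So $\Omega$ becomes a symbol when evaluated at $e$. This means that the equations
\[
\omega_j(e)=(-1)^jJ\Gamma^{(j)},\qquad j\ge0,
\]
have a solution $J$.

Since (\ref{ro}) is reduced, finitely many of these equations express $J$ as a linear form in $e$ over $\K$. After substitution and clearing of denominators, the remaining equations state that certain linear forms vanish on the chain. By nondegeneracy these forms are zero. Thus $\Omega=\sigma(\Theta)$ for a bilinear form $\Theta$ over $\K$, which satisfies (\ref{closed}). By Lemma~\ref{reg} its coefficients are local, so $\R$ is closed.

Formula (\ref{tors}) is now available. Its left-hand side vanishes on the chain and hence identically, so $\R$ is hereditary. $\square$

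\end{document}
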